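\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ev}{ev}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\S{\mathcal{S}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\hA{\hat{\mathcal{A}}}
\def\hF{\hat{\mathcal{F}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\dev}{\partial}
\renewcommand{\leq}{\leqslant}
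\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Darboux--Getzler theorem in arbitrary order]{A Darboux--Getzler theorem for difference Hamiltonian operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Poisson cohomology of every local difference Hamiltonian operator of positive order with invertible leading coefficient. The number of components is arbitrary and the coefficients need not be constant. The kernel of the operator at a constant sequence is a finite dimensional Lie algebra $\fg$, on which the shift acts by an automorphism $\sigma$, and the $p$-th Poisson cohomology group is isomorphic to $H^p(\fg)_\sigma\oplus H^{p+1}(\fg)^\sigma$. In the scalar case we find all the pairs $(\fg,\sigma)$ that occur, and deduce explicit normal forms for the operators of every order. Besides the constant operators there are three families, attached to solvable algebras, to $\fsl_2$ and to $\fsl_3$. As an application, the vanishing of all the higher cohomology, proved by Casati and Wang for scalar operators of order $(-1,1)$, holds for no scalar operator of any other order.
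\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An evolutionary equation is Hamiltonian when it can be written as $\dev_tu=K\delta H$, where $H$ is a local functional and the operator $K$ defines a Poisson bracket. The Poisson cohomology $H^p(K)$, which goes back to Lichnerowicz \cite{L77}, depends on $K$ alone. For $p=0,1,2,3$ it describes the Casimirs, the non-Hamiltonian symmetries, the infinitesimal deformations and their obstructions.

For differential operators several computations are available. Getzler \cite{G02} treated the operators of hydrodynamic type, and De Sole and Kac \cite{DSK} those with quasiconstant coefficients and invertible leading term. Bakalov, De Sole and Kac \cite{BDSK} treated the affine and Virasoro brackets.

Less is known for differential-difference equations. Let $\S$ be the shift $u_n\mapsto u_{n+1}$, with $u=u_0$. The standard example is the Volterra chain $\dev_tu=u(u_1-u_{-1})$, which has a quadratic Hamiltonian operator of order $(-1,1)$ and a cubic one of order $(-2,2)$. In the coordinate $\log u$ the former is $K_0=\S-\S^{-1}$. Casati and Wang \cite{CW} introduced Poisson cohomology in this setting and proved that
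\begin{equation}\label{eq:CW}
\dim H^0(K_0)=2,\qquad \dim H^1(K_0)=1,\qquad H^p(K_0)=0\quad(p>1).
\end{equation}
For $\S^k-\S^{-k}$ they showed that $H^p=0$ when $p>2k$, and computed $H^2$ for $k=2$. Casati and Valeri \cite{CV} then settled the ultralocal structures and the first structure of the Toda lattice. All these operators have constant coefficients in suitable coordinates. We know of no computation for an operator that does not, such as the cubic Volterra one.

Our main result covers all orders and all coefficients. Let $K=\sum_{j=-N}^Na^{(j)}\S^j$, $N\geq1$, be an $\ell\times\ell$ Hamiltonian operator whose coefficients are holomorphic functions of finitely many $u_n\in U$, where $U\subset\C^\ell$ is open and convex. We call $K$ \emph{nondegenerate} if $\det a^{(N)}$ has no zeros. Fix $u^*\in U$, evaluate the coefficients at the constant sequence $u_n=u^*$, and let $\fg$ be the kernel of the resulting operator on $(\C^\ell)^\Z$. The first derivatives of the coefficients make $\fg$ a Lie algebra of dimension $2N\ell$, see \eqref{eq:koszul}, and the shift induces an automorphism $\sigma$ of $\fg$. An upper and a lower index $\sigma$ denote the kernel and the cokernel of $\sigma-1$.

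\begin{theorem}\label{main}
For every nondegenerate Hamiltonian operator $K$ and every $p\geq0$ there is an exact sequence
\[
0\to H^p(\fg)_\sigma\to H^p(K)\to H^{p+1}(\fg)^\sigma\to0,
\]
where $H(\fg)$ is the Lie algebra cohomology with trivial coefficients. Hence
\[
\dim H^p(K)=h_p+h_{p+1},\qquad h_p:=\dim H^p(\fg)^\sigma .
\]
\end{theorem}

For $K_0$ the algebra $\fg$ is abelian and $\sigma$ has eigenvalues $1,-1$. Thus $(h_0,h_1,h_2)=(1,1,0)$, which is \eqref{eq:CW}.

The Darboux part of \cite{CW} says that $K_0$ is the only scalar normal form of order $(-1,1)$. We extend it to all orders by classifying the pairs $(\fg,\sigma)$. For a polynomial $\beta$ put $\bar\beta(z)=\beta(z^{-1})$. Divisibility is meant in $\C[z,z^{-1}]$.

\begin{theorem}\label{darboux}
Let $K\neq0$ be a scalar Hamiltonian operator of order $(-N,N)$. Near every point outside a discrete subset of $U$, the operator $K$ is nondegenerate, and in a suitable local coordinate $u$ it either has constant coefficients or equals
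\begin{equation}\label{eq:NF}
K=\bar\beta(\S)\circ\frac1x\circ R\circ\frac1x\circ\beta(\S)+Q(\S),\qquad u=\bar\beta(\S)\log x .
\end{equation}
Here $\beta$ is a polynomial of degree $d\geq1$ with $\beta(0)\neq0$, $N=M+d$, and one of the following holds.
\begin{enumerate}
\item[(I)] $R=\sum_{j=1}^Mc_j(\S^j-\S^{-j})$ and $Q=0$, where the $c_j$ are constants, $c_M\neq0$, and $\beta$ divides $1+z^j$ whenever $c_j\neq0$.
\item[(II)] $M=k$, $\Phi=1+z^k$, and
\[
R=c\,(\S^k-\S^{-k}),\qquad Q=c\,\nu\,(1-z^k)\beta\bar\beta/\Phi .
\]
\item[(III)] $M=3k$, $\Phi=1-z^k+z^{2k}$, and
\[
R=c\,(\S^{3k}-\nu x_k\S^{2k}+\nu x_{-k}\S^{-2k}-\S^{-3k}),\quad Q=c\,\nu^2(1-z^{2k})\beta\bar\beta/\Phi .
\]
\end{enumerate}
In {\rm(II)} and {\rm(III)}, $k\geq1$, the constants $c,\nu$ are nonzero, $\beta$ divides $\Phi$, and $\Phi$ divides $\beta\bar\beta$. Conversely, all these operators are Hamiltonian.
\end{theorem}

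The variable $x$ is auxiliary. It enters \eqref{eq:NF} only through shifts of $1/(xx_j)$ and $x_k/(xx_{2k})$, which by the divisibility conditions are exponentials of finite linear combinations of the $u_n$. For instance $\beta=-1-z$ gives $1/(xx_1)=e^{u_1}$, and type (I) with $M=1$ is then the cubic Volterra operator in the logarithmic coordinate.

The classification problem has been studied before. Dubrovin \cite{D89} related the nondegenerate brackets of order $(-1,1)$ to Lie bialgebras, and a full proof is given in \cite{DGV}. The idea of encoding a lattice bracket in finite dimensional Lie data is his. Parodi \cite{P12} addressed scalar brackets of any fixed order. He normalised the leading coefficient by a change of coordinate, and described brackets which Miura-type maps reduce to the cubic Volterra one. In our list the brackets of this kind appear as type (I) with a single nonzero $c_j$. De Sole, Kac, Valeri and Wakimoto \cite{DSKVW1} listed all the scalar operators with $N\leq5$, among them the first two of type (III). The substitution with $\beta=-1-z$ is used, up to a shift, in \cite{CW}. The nonlocal bracket behind type (II) is the deformed Virasoro bracket \cite{FR,DSKVW2}. The new content of Theorem \ref{darboux} is the three families in full and the proof that they exhaust all orders.

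Section \ref{sec:formalism} recalls the $\theta$ formalism and constructs $\fg$. Theorem \ref{main} is proved in Section \ref{sec:coho} and Theorem \ref{darboux} in Section \ref{sec:NF}, except for its converse statement, which is checked in Appendix \ref{app}. In Section \ref{sec:applic} we compute the numbers $h_p$ for the stretched operators and for types (II) and (III). We also exhibit operators of arbitrarily high order with $H^1=H^2=0$, and show that the vanishing in \eqref{eq:CW} characterises the order $(-1,1)$.

\section{Variational calculus and the Lie algebra of a difference operator}\label{sec:formalism}

Throughout we suppress the component indices. When $\ell>1$, the symbols $u_n$, $\theta_n$, $\dev_n=\dev/\dev u_n$ and $G_n^\pm$ each stand for $\ell$ objects. Angle brackets denote linear spans.

\subsection{The $\theta$ formalism}
We follow \cite{CW}. Let $\A$ be the algebra of holomorphic functions of finitely many $u_n\in U$. Let $\hA$ be the exterior algebra over $\A$ on generators $\theta_n$, $n\in\Z$, with $\S\theta_n=\theta_{n+1}$. The local multivectors form the space $\hF=\hA/(\S-1)\hA$, and $\int$ is the projection onto it.

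Put $\pi_{nm}=\S^na^{(m-n)}$, so that $\pi_{nm}=0$ for $|n-m|>N$. The operator $K$ is Hamiltonian if and only if $\{u_n,u_m\}=\pi_{nm}$ is a Poisson bracket on $\A$ \cite{DSKVW1,DSKVW2}. The Lichnerowicz differential of this bracket is the odd derivation $D$ of $\hA$ with
\begin{equation}\label{eq:D}
Df=\sum_{n,m}(\dev_nf)\,\pi_{nm}\theta_m\quad(f\in\A),\qquad D\theta_l=\frac12\sum_{i,j}(\dev_l\pi_{ij})\,\theta_i\theta_j .
\end{equation}
It satisfies $D^2=0$ and commutes with $\S$. It is the operator $D_P$ of \cite{CW} for $P=\frac12\int\theta K\theta$, and it induces $d_P=[P,\cdot\,]$ on $\hF$. By definition $H^p(K)=H^p(\hF,d_P)$.

\subsection{The Koszul bracket}
For a sequence $\xi=(\xi_m)_{m\in\Z}$ with entries in $\A$ and arbitrary support, set
\[
\iota_\xi=\sum_m\xi_m\frac{\dev}{\dev\theta_m},\qquad L_\xi=[D,\iota_\xi],\qquad\rho(\xi)=\sum_{n,m}\pi_{nm}\xi_m\dev_n ,
\]
where commutators are graded. Then $L_\xi=\rho(\xi)$ on $\A$. Evaluation on the generators gives $[L_\xi,\iota_\eta]=\iota_{[\xi,\eta]}$, with
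\begin{equation}\label{eq:koszul}
[\xi,\eta]_l=\rho(\xi)\eta_l-\rho(\eta)\xi_l-\sum_{i,j}(\dev_l\pi_{ij})\,\xi_i\eta_j .
\end{equation}
Only indices $i,j$ at bounded distance from $l$ contribute to the sum. Up to sign this is the Koszul bracket of the one-forms $\sum\xi_mdu_m$ and $\sum\eta_mdu_m$. From $D^2=0$ we get $[L_\xi,L_\eta]=L_{[\xi,\eta]}$. Hence \eqref{eq:koszul} is a Lie bracket and $\rho$ is a morphism of Lie algebras.

Let $K$ be nondegenerate and let $\G=\ker\rho$. The equations $\sum_m\pi_{nm}\xi_m=0$ can be solved recursively in both directions. So $\G$ is a free $\A$-module, and any $2N$ consecutive entries are coordinates on it. On $\G$ the bracket is $\A$-bilinear. The fibre of $\G$ at the constant sequence $u^*$ is the Lie algebra $\fg$ of the Introduction, and $(\sigma\xi)_m=\xi_{m-1}$ is an automorphism of it.

\subsection{Green sequences}
The same recursion gives unique sequences $G_n^+$ and $G_n^-$, supported in $m\geq n+N$ and in $m\leq n-N$ respectively, such that $\rho(G_n^\pm)=\dev_n$.

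\begin{lemma}\label{green}
We have $[G_n^+,G_m^+]=[G_n^-,G_m^-]=0$ for all $n,m$. If $m-n<N$, then $[G_n^+,G_m^-]$ is an element of $\G$ whose entries with $m-N<l<n+N$ vanish. It is zero if $m<n$.
\end{lemma}
\begin{proof}
All these brackets lie in $\G$, since the $\dev_n$ commute. By \eqref{eq:koszul} the entries of $[G_n^+,G_m^+]$ vanish for $l\ll0$ and those of $[G_n^-,G_m^-]$ for $l\gg0$, so both are zero. In $[G_n^+,G_m^-]$ the last term of \eqref{eq:koszul} involves only indices with $i-j\geq2N-(m-n)>N$, for which $\pi_{ij}=0$. The other two terms vanish in the stated range of $l$. For $m<n$ this range contains $2N$ consecutive integers.
\end{proof}

\section{Poisson cohomology for a nondegenerate Hamiltonian operator}\label{sec:coho}

\subsection{The cohomology of $\hA$}
Let $\ev\colon\hA\to\Lambda\fg^*$ be the algebra morphism that evaluates functions at the constant sequence $u^*$ and sends $\theta_l$ to the linear form $\xi\mapsto\xi_l$. By \eqref{eq:D} and \eqref{eq:koszul} it intertwines $D$ with the Chevalley--Eilenberg differential. It also intertwines $\S$ with the natural action of $\sigma$.

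The next lemma adapts to infinitely many variables the local splitting of a transitive Lie algebroid by a flat connection, for which see \cite{M05}.

\begin{lemma}\label{poincare}
The map $\ev$ induces an isomorphism $H(\hA,D)\cong H(\fg)$.
\end{lemma}
\begin{proof}
Let $V$ be the $\A$-span of $\theta_{-N},\dots,\theta_{N-1}$. By nondegeneracy we can successively replace $\theta_{n+N}$ with $Du_n$ for $n\geq0$, and $\theta_{n-N}$ with $Du_n$ for $n<0$. So $\hA$ is the exterior algebra over $\A$ on $\theta_{-N},\dots,\theta_{N-1}$ and all the $Du_n$.

Let $\iota_n$ be the contraction with $G_n^+$ if $n\geq0$ and with $G_n^-$ if $n<0$. Then $\iota_nDu_m=\delta_{nm}$ and $\iota_nV=0$, so the common kernel of the $\iota_n$ is $\Lambda_\A V$. By Lemma \ref{green} the derivations $L_n=[D,\iota_n]$ commute with every $\iota_m$ and with each other. They act on $\A$ as $\dev_n$. Hence they define a flat connection on $V$.

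Each $D\theta_l$ contains finitely many $\theta$'s, so $L_n\theta_l=\iota_nD\theta_l$ vanishes for $-N\leq l<N$ and $|n|$ large. The connection therefore involves finitely many variables, which range over a convex set. Thus $V$ has a basis $\{\vartheta^a\}$ annihilated by all the $L_n$.

The common kernel $B$ of all the $\iota_n$ and $L_n$ is the exterior algebra over $\C$ on the $\vartheta^a$. It is stable under $D$, because $\iota_nD=L_n-D\iota_n$ and $L_nD=DL_n$. So $\hA=\Omega\otimes B$ as a complex, where $\Omega$ is generated by $\A$ and the $Du_n$. Now $\Omega$ is an increasing union of holomorphic de Rham complexes of convex sets, and $H(\Omega)=\C$. The inclusion $B\subset\hA$ is therefore a quasi-isomorphism. Finally, $\ev$ maps $B$ isomorphically onto $\Lambda\fg^*$.
\end{proof}

\subsection{The cohomology of $\hF$}
\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{CW}, we use the exact sequence of complexes
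\[
0\to\hA/\C\xrightarrow{\ \S-1\ }\hA\xrightarrow{\ \int\ }\hF\to0 .
\]
We have $H^p(\hA/\C)=H^p(\hA)$ for $p>0$, and $H^0(\hA/\C)=0$. By Lemma \ref{poincare} the long exact sequence gives exact sequences
\[
H^p(\fg)\xrightarrow{\sigma-1}H^p(\fg)\to H^p(K)\to H^{p+1}(\fg)\xrightarrow{\sigma-1}H^{p+1}(\fg).
\]
This includes $p=0$, since $\sigma-1$ vanishes on $H^0(\fg)$. The dimension formula follows because the kernel and the cokernel of $\sigma-1$ have the same dimension.
\end{proof}

\section{Normal forms for scalar Hamiltonian operators}\label{sec:NF}

From now on $\ell=1$. We first show that $K$ is determined by $\fg$, $\sigma$, an invariant form and one vector. We then classify these data and compute $K$ from them.

\subsection{The canonical coordinate}
Until the end of Lemma \ref{coord} we only assume that $a^{(N)}$ is not identically zero. We work over the field of fractions of $\A$, where the constructions of $\G$ and $G_n^\pm$ and Lemma \ref{green} remain valid.

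Put $E_n=G_n^+-G_n^-\in\G$. For $\xi,\eta\in\G$ and $m\in\Z$ define
\[
(\xi,\eta)=\sum_{i<m\leq j}\pi_{ij}(\xi_i\eta_j+\eta_i\xi_j)=\sum_i\eta_i\sum_{j\geq m}\pi_{ij}\xi_j .
\]
The two expressions agree because $\rho(\xi)=0$, and the second is independent of $m$ because $\rho(\eta)=0$. Taking $m=n$ gives $(E_n,\eta)=\eta_n$. So this symmetric form is nondegenerate, any $2N$ consecutive $E_n$ are a basis of $\G$, and
\begin{equation}\label{eq:E}
(E_n,E_m)=0\ \text{ if }|n-m|<N,\quad(E_n,E_{n+N})=\frac1{\pi_{n,n+N}},\quad\sum_m\pi_{nm}E_m=0 .
\end{equation}

By Lemma \ref{green}, the operators $\nabla_n^\pm=[G_n^\pm,\cdot\,]$ define two flat connections on $\G$. They are derivations of the bracket, $\nabla_n^+-\nabla_n^-=\ad E_n$, and
\begin{equation}\label{eq:nabla}
\nabla_n^+E_m=0\quad(m<n),\qquad\nabla_n^-E_m=0,\quad\nabla_n^+E_m=[E_n,E_m]\quad(m>n).
\end{equation}
Let $0\leq m-n<N$. By a dimension count, the elements of $\G$ with vanishing entries for $m-N<l<n+N$ form the span of $E_n,\dots,E_m$. Hence
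\begin{equation}\label{eq:span}
\nabla_n^+E_m=-[G_n^+,G_m^-]\in\langle E_n,\dots,E_m\rangle .
\end{equation}

Both connections preserve the form. Indeed, for $m\ll n$ we have $\nabla_n^+E_m=0$, and \eqref{eq:koszul} gives $(E_m,\nabla_n^+\eta)=\dev_n\eta_m=\dev_n(E_m,\eta)$. These $E_m$ span $\G$. For $\nabla_n^-$ one takes $m\gg n$. Subtracting, we see that the form is invariant under each $\ad E_n$, and so under $\G$.

\begin{lemma}\label{coord}
Near every point $u^*$ outside a discrete subset of $U$, the operator $K$ is nondegenerate and there is a coordinate, vanishing at $u^*$, in which $\nabla_n^\pm E_n=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:span}, $\nabla_n^+E_n=\nabla_n^-E_n=\alpha_nE_n$ for some function $\alpha_n$. Apply $\nabla_m^+$ with $m>n$, and $\nabla_m^-$ with $m<n$. Flatness and \eqref{eq:nabla} give $\dev_m\alpha_n=0$, so $\alpha_n=\alpha(u_n)$.

By \eqref{eq:nabla}, $(E_0,E_N)=1/a^{(N)}$ depends only on $u_0,\dots,u_N$. Its logarithmic derivative in $u_N$ is $\alpha(u_N)$. For $0<i<N$, its logarithmic derivative in $u_i$ is the coefficient of $E_N$ in $[E_i,E_N]\in\langle E_i,\dots,E_N\rangle$. This coefficient does not depend on $u_j$ for $j<i$, because $\nabla_j^-$ annihilates $E_i,\dots,E_N$. So all the mixed derivatives of $\log a^{(N)}$ vanish, and $a^{(N)}$ is a product of holomorphic functions of one variable. Their zeros form the discrete set to be removed.

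A change of coordinate $v=v(u)$ multiplies $G_n^\pm$ by $\mu(u_n)$, where $\mu=du/dv$. It therefore replaces $\alpha$ with $\mu'+\alpha\mu$, and it suffices to take $\mu=\exp(-\int\alpha\,du)$.
\end{proof}

We call such a coordinate \emph{canonical} and use it from now on, with $u^*=0$.

\begin{definition}
A \emph{triple of order $N$} consists of a $2N$-dimensional Lie algebra $\fg$ with a nondegenerate invariant symmetric form, an orthogonal automorphism $\sigma$, and a vector $e$. We require that the vectors $e_n=\sigma^ne$ satisfy
\[
(e_0,e_N)\neq0,\qquad(e_0,e_n)=0\ \text{ and }\ [e_0,e_n]\in\langle e_0,\dots,e_n\rangle\quad\text{for }0\leq n<N .
\]
\end{definition}

In a triple, any $2N$ consecutive $e_n$ have an invertible Gram matrix and so form a basis. By \eqref{eq:E}--\eqref{eq:span}, the values $e_n=E_n|_{u=0}$ make the Lie algebra of $K$ a triple of order $N$.

To recover $K$, let $u_0,\dots,u_L$ vary near $0$, with $L$ as large as needed, and set the other variables to $0$. Identify the fibres of $\G$ with $\fg$ by $\nabla^+$-parallel transport, which preserves the bracket and the form. Then $\dev_lE_n=[E_l,E_n]$ for $0\leq l<n$, and $\dev_lE_n=0$ for $l\geq n$. Write $\Exp(a)=\exp(\ad a)$. By induction on $n\geq0$, the unique solution with $E_n|_{u=0}=e_n$ is
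\begin{equation}\label{eq:recon}
E_n=\Exp(u_0e_0)\cdots\Exp(u_{n-1}e_{n-1})\,e_n .
\end{equation}
By \eqref{eq:E}, the $n$-th row of $\pi$ is the unique linear relation among $E_{n-N},\dots,E_{n+N}$ whose last coefficient is $1/(E_n,E_{n+N})$. One such row, for $n$ large, determines $K$.

\subsection{The root decomposition}
In a triple, $\fl_n=\langle e_0,\dots,e_n\rangle$ is a subalgebra for $n<N$, and $\fl=\fl_{N-1}$ is Lagrangian. For $0<r<N$ write
\[
[e_0,e_r]=b_r^-e_0+\dots+b_r^+e_r .
\]
The identity $([e_0,e_r],e_N)=(e_0,[e_r,e_N])$ gives $b_r^-=b_{N-r}^+$.

\begin{lemma}\label{abelian}
If all the $b_r^+$ vanish, then $\fg$ is abelian.
\end{lemma}
\begin{proof}
The $b_r^-$ vanish too, so $\fl_n$ is the sum of its two ideals $\fl_{n-1}$ and $\sigma\fl_{n-1}$. A sum of nilpotent ideals is nilpotent, and by induction $\fl$ is nilpotent. Since $\fg/\fl\cong\fl^*$ as an $\fl$-module, the elements of $\fl$ are ad-nilpotent in $\fg$. The same holds for $\fl'=\sigma^N\fl$, and $\fg=\fl\oplus\fl'$.

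In a nonzero semisimple Lie algebra, a subalgebra of ad-nilpotent elements lies in the nilradical of a Borel subalgebra, and so has less than half the dimension. Hence $\fg$ has no nonzero semisimple quotient and is solvable. By Lie's theorem its ad-nilpotent elements form a subspace, so $\fg$ is nilpotent.

Let $m=\dim\fg/[\fg,\fg]$. As $e$ is a cyclic vector for $\sigma$, the vectors $e_0,\dots,e_{m-1}$ project to a basis of this quotient. They therefore generate the nilpotent algebra $\fg$. Since $\fl$ is a proper subalgebra, $m>N$. Then $\fl$ embeds in $\fg/[\fg,\fg]$, so $\fl$ and $\fl'$ are abelian. Among any three vectors of $\fl\cup\fl'$ two commute, so the alternating form $([\cdot,\cdot],\cdot)$ is zero.
\end{proof}

In this case $E_n=e_n$ by \eqref{eq:recon}, and $K$ has constant coefficients. For the rest of the section we assume that some $b_r^+$ is nonzero. Let $d$ be the least positive integer with $[e_0,e_d]\neq0$, and put $M=N-d\geq1$. The subalgebra $\ft=\fl_{d-1}$ is abelian and isotropic.

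\begin{lemma}\label{ends}
Both $b_d^+$ and $b_d^-$ are nonzero.
\end{lemma}
\begin{proof}
Let $j$ be the least index with $b_j^+\neq0$. Then $j\geq d$, and $N-j\geq d$ because $b_{N-j}^-\neq0$. An element $\sum_{r=i}^{d-1}y_re_r$ of $\ft$ with $y_i\neq0$ acts on the line $\fl_{i+j}/\fl_{i+j-1}$ by the scalar $y_ib_j^+\neq0$. So neither $\ft$ nor $\sigma\ft$ contains a nonzero ad-nilpotent element. The derived algebra of $\fl_d$ is the line spanned by $[e_0,e_d]$. Thus $\fl_d$ is solvable, and $[e_0,e_d]$ is ad-nilpotent by Lie's theorem. It therefore lies neither in $\ft$ nor in $\sigma\ft$.
\end{proof}

We define a polynomial $\beta=\sum_{r=0}^d\beta_rz^r$ and an orthogonal automorphism $\tau$ by
\[
f=\frac{[e_0,e_d]}{b_d^+b_d^-}=\beta(\sigma)e,\qquad\tau=\Exp(-f)\,\sigma ,
\]
and we put $t_n=\tau^ne$ and $f_n=\tau^nf$. We have $[e_0,f]=f/\beta_0$, $[e_d,f]=-f/\beta_d$, and $[e_r,f]=0$ for $0<r<d$. Therefore $t_r=e_r$ for $0\leq r<d$, and $t_d=e_d-f/\beta_d$, so that $\sum\beta_rt_r=0$. Thus $\tau$ preserves $\ft$, and its minimal polynomial on $\ft$ is proportional to $\beta$.

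\begin{lemma}\label{roots}
There is a $\tau$-stable orthogonal decomposition $\fg=\fh\oplus W$ with the following properties.
\begin{enumerate}
\item[(a)] $W$ is spanned by the $f_n$ and has dimension $2M$. Moreover $(f_0,f_j)=0$ for $|j|<M$, and $\kappa:=(f_0,f_M)\neq0$.
\item[(b)] $\fh$ is abelian and contains $\ft$ as a Lagrangian subspace. There are vectors $\gamma_n=\tau^n\gamma_0\in\fh$ with $[h,f_n]=(\gamma_n,h)f_n$ for $h\in\fh$. They separate the points of $\ft$, and satisfy $\gamma_{n+M}=-\gamma_n$ and
\begin{equation}\label{eq:gt}
(\gamma_0,t_0)=1/\beta_0,\quad(\gamma_0,t_r)=0\ \ (0<r<d),\quad(\gamma_0,t_d)=-1/\beta_d .
\end{equation}
\item[(c)] $[f_0,f_j]\in\langle f_1,\dots,f_{j-1}\rangle$ for $0<j<M$, and $[f_0,f_M]=\kappa\gamma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $f_n$ is a weight vector for $\ft$, of weight $\chi_n=\chi_0\circ\tau^{-n}\neq0$, and $\chi_0$ takes on $t_0,\dots,t_d$ the values in \eqref{eq:gt}. By triangularity $\chi_0,\dots,\chi_{d-1}$ are a basis of $\ft^*$.

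\emph{Step 1: the decomposition.} For $0\leq j<M$, the subalgebra $\fl_{d+j}=\C f\oplus\sigma\fl_{d+j-1}$ is stable under $\Exp(-f)$, so it equals $\C f\oplus\tau\fl_{d+j-1}$. By induction
\begin{equation}\label{eq:flag}
\fl_{d+j}=\ft\oplus\langle f_0,\dots,f_j\rangle .
\end{equation}
Since $\fl$ is isotropic, $(\ft,f_n)=0$ for all $n$ and $(f_0,f_j)=0$ for $|j|<M$. On the other hand $(f,\tau e_{N-1})=(f,e_N)=\beta_0(e_0,e_N)\neq0$, and $\tau e_{N-1}\in\ft\oplus\langle f_1,\dots,f_M\rangle$. Hence $\kappa\neq0$, which forces $\chi_M=-\chi_0$.

It follows that $W=\langle f_0,\dots,f_{2M-1}\rangle$ is nondegenerate of dimension $2M$, and that $\ft^\perp=\ft\oplus W$. The algebra $\ft$ acts trivially on $\ft$ and on $\fg/\ft^\perp\cong\ft^*$. So $W$ is the sum of the generalised weight spaces with nonzero weight, and $\fh=W^\perp$ is the one with weight zero. Both are $\tau$-stable, $[\fh,\fh]\subset\fh$, $[\fh,W]\subset W$, and $\ft$ is Lagrangian in $\fh$.

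\emph{Step 2: the brackets $v=[f_0,f_j]$ for $0<j<M$.} The vector $v$ lies in \eqref{eq:flag} and has weight $\chi_0+\chi_j$, which differs from $\chi_0$ and $\chi_j$. If this weight is nonzero, then $v\in\langle f_1,\dots,f_{j-1}\rangle$.

Otherwise $v\in\ft$ and $\chi_j=\chi_M$, so the sequence $\chi_n$ has period $M-j$. The sum $\chi_{j+1}+\dots+\chi_M$ is then $\tau$-invariant. It is zero, because $\tau^M=-1$ on $\ft^*$. For $j<n<M$ the algebra $\fl_{d+j}$ acts on the line $\fl_{d+n}/\fl_{d+n-1}$, and the commutator $v$ acts by zero. This says that $\chi_n(v)=0$. Hence $\chi_M(v)=0$ as well. By periodicity all the $\chi_n$ vanish on $v$, so $v=0$.

\emph{Step 3: the action of $\fh$.} For $h\in\fh$ and $|j|<M$, Step 2 gives $([h,f_0],f_j)=(h,[f_0,f_j])=0$. The orthogonal in $W$ of these $2M-1$ vectors is $\C f_0$. So $f_0$, and with it every $f_n$, is an eigenvector of $\fh$. This defines the $\gamma_n$, which restrict to $\chi_n$ on $\ft$, and $\kappa\neq0$ gives $\gamma_M=-\gamma_0$.

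The $\gamma_n$ are orthogonal to $[\fh,\fh]$ and separate the points of $\ft$, so $[\fh,\fh]\cap\ft=0$. Since $\ft$ is abelian, $[\ft,\fh]$ is orthogonal to $\ft$. It is thus contained in $\ft$, and is zero. Then $[\fh,\fh]$ is orthogonal to $\ft$, and is zero for the same reason. Finally, by invariance the $\fh$-component of $[f_i,f_j]$ is $(f_i,f_j)\gamma_i$. As $[f_0,f_M]$ has weight zero, it equals $\kappa\gamma_0$.
\end{proof}

\subsection{The three types}
The structure of $\fg$ depends on whether $q=(\gamma_0,\gamma_0)$ vanishes.

\begin{lemma}\label{typeI}
Let $q=0$. Then the $\gamma_n$ are central, $\sum_r\beta_r\gamma_{n-r}=0$, and $[f_i,f_j]=(f_i,f_j)\gamma_i$. Moreover
\[
\sum_{j=1}^Mc_j(f_{n+j}-f_{n-j})=0
\]
for constants $c_j$ such that $c_M=1/\kappa$ and $\beta$ divides $1+z^j$ whenever $c_j\neq0$.
\end{lemma}
\begin{proof}
The vectors $f_0,f_M,\gamma_0$ span a Heisenberg algebra, so $\ad\gamma_0$ is nilpotent by Lie's theorem. It is also diagonalisable, hence zero. Thus the span $Z$ of the $\gamma_n$ is central and isotropic, and $\dim Z\leq d$. The form maps $Z$ onto $\ft^*$, hence isomorphically. The vector $\sum\beta_r\gamma_{n-r}$ is orthogonal to $\ft$ because $\beta(\tau)\ft=0$, so it is zero.

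The space $W\oplus Z$ is a subalgebra. By Lemma \ref{roots}, its quotient by $Z$, with $\tau$ and $f$, is a triple of order $M$ to which Lemma \ref{abelian} applies. The quotient is therefore abelian, which gives the formula for $[f_i,f_j]$.

The characteristic polynomial of $\tau|_W$ gives the unique relation $\sum_{|j|\leq M}c_jf_j=0$ with $c_M=1/\kappa$. As $\tau$ is orthogonal, $c_{-j}=\pm c_j$ with a sign independent of $j$. Pairing the relation with $f_0$ shows that the sign is minus. By uniqueness, all the $f_j$ that occur have the same weight $\gamma_M=-\gamma_0$. So $c_j\neq0$ implies $\tau^j=-1$ on $\ft$, that is, $\beta$ divides $1+z^j$.
\end{proof}

\begin{lemma}\label{reductive}
Let $q\neq0$. Then $\fg$ is reductive, with Cartan subalgebra $\fh$ and root system $A_s^k$, where $s\in\{1,2\}$. The vectors $f_n,f_m$ lie in the same simple ideal if and only if $k$ divides $n-m$, and $f_{n+2M}=f_n$.
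\begin{itemize}
\item If $s=1$, then $M=k$. We put $\Phi=1+z^k$ and $\nu=-\kappa q/2$.
\item If $s=2$, then $M=3k$, $[f_0,f_k]=0$ and $[f_0,f_{2k}]=\nu f_k$, where $\nu^2=-\kappa q/2$. We put $\Phi=1-z^k+z^{2k}$.
\end{itemize}
In both cases $\Phi(\tau)\gamma_0=0$ and $\beta$ divides $\Phi$.
\end{lemma}
\begin{proof}
Every nonzero weight of $\fh$ has square $q$. So any nonzero vector of such a weight, together with a vector of opposite weight not orthogonal to it, generates a copy of $\fsl_2$. The radical is $\fh$-stable and contains no such vector. It therefore lies in $\fh$, and being an ideal it commutes with $W$. Hence $\fg$ is reductive. Its root spaces are lines, so $\gamma_0,\dots,\gamma_{2M-1}$ are distinct and are all the roots. The vector $f_{2M}$ is proportional to $f_0$, and is equal to it because $(f_M,f_{2M})=(f_0,f_M)$.

The set $\Delta_+=\{\gamma_0,\dots,\gamma_{M-1}\}$ is closed by Lemma \ref{roots}(c), and contains one root of each opposite pair. So it is a positive system. The positive system $\tau\Delta_+$ differs from it only in the sign of $\gamma_0$. Hence $\gamma_0$ is simple, and $\tau$ acts on the roots as $r_0\delta$, where $r_0$ is the reflection in $\gamma_0$ and $\delta$ permutes the simple roots.

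The span of the $\delta$-orbit of $\gamma_0$ is stable under $r_0$ and $\delta$, so it contains all the $\gamma_n$. Thus $\delta$ is transitive on the vertices of the Dynkin diagram. Some vertex has at most one neighbour, so all do. Since all roots have the same length, the diagram is $A_1^k$ or $A_2^k$.

As $\tau$ is transitive on the roots, it permutes the $k$ components cyclically, and $\tau^k$ is transitive on the roots of each. So $\tau^k$ acts as $-1$ on $A_1$ and as a rotation by $\pm\pi/3$ on $A_2$. This gives $\Phi(\tau)\gamma_0=0$. Since $\Phi$ is palindromic and the $\gamma_n$ separate the points of $\ft$, we get $\Phi(\tau)\ft=0$, so $\beta$ divides $\Phi$.

For $s=2$ the form of the brackets is read off the roots, and $(\gamma_0,\gamma_k)=-(\gamma_0,\gamma_{2k})=q/2$. The Jacobi identity gives
\[
-\nu^2f_{2k}=[f_{3k},[f_0,f_{2k}]]=[[f_{3k},f_0],f_{2k}]=\tfrac12\kappa q\,f_{2k}.\qedhere
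\]
\end{proof}

\subsection{Reconstruction of the operator}
\begin{proof}[Proof of Theorem \ref{darboux}]
We show that the cases $q=0$, $s=1$ and $s=2$ give types (I), (II) and (III) respectively, with $c=1/\kappa$. Below $n$ is large, and $\S$ acts on sequences by raising the index.

\emph{The variable $x$.} Since $\sigma=\Exp(f)\tau$, formula \eqref{eq:recon} becomes
\[
E_n=\Exp(u_0t_0)\Exp(f_0)\cdots\Exp(u_{n-1}t_{n-1})\Exp(f_{n-1})\,t_n .
\]
Move the factors $\Exp(u_lt_l)$ to the right, where they fix $t_n$. We obtain $E_n=g_nt_n$, with
\[
g_n=\Exp(x_0f_0)\cdots\Exp(x_{n-1}f_{n-1}),\qquad\log x_m=\sum_{l=0}^m(\gamma_m,t_l)\,u_l .
\]
The coefficient of $u_l$ in $\sum_r\beta_r\log x_{n-r}$ is $\sum_{r\leq n-l}\beta_r(\gamma_0,t_{l-n+r})$. For $l=n$ this is $1$. For $l<n$ the missing terms vanish by \eqref{eq:gt}, so it equals $(\gamma_0,\beta(\tau)t_{l-n})=0$. Thus $u=\bar\beta(\S)\log x$.

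Put $F_n=x_ng_nf_n$ and $\Gamma_n=g_n\gamma_n-\frac q2F_n$. Expanding $\Exp(x_nf_n)$ gives
\begin{equation}\label{eq:step}
(g_{n+1}-g_n)h=-(\gamma_n,h)F_n\quad(h\in\fh),\qquad(g_{n+1}-g_n)f_{n+M}=\kappa x_n\Gamma_n .
\end{equation}
By the first formula and \eqref{eq:gt}, $E_{n+r}=g_nt_{n+r}$ for $0\leq r<d$, and $E_{n+d}=g_nt_{n+d}+F_n/\beta_d$. Hence
\begin{equation}\label{eq:F}
F=\beta(\S)E .
\end{equation}

\emph{The operator $R$.} We claim that
\begin{equation}\label{eq:R}
\Gamma=x^{-1}R\,(x^{-1}F).
\end{equation}
If $q=0$ or $s=1$, then $f_l$ and $f_m$ commute for $|l-m|<M$. So $F_m/x_m=g_nf_m$ for $n-M\leq m<n+M$, while $F_{n+M}/x_{n+M}=g_nf_{n+M}+\kappa x_n\Gamma_n$. Applying $g_n$ to the relation of Lemma \ref{typeI}, or to $f_{n+k}=f_{n-k}$, gives \eqref{eq:R}. If $s=2$, Lemma \ref{reductive} and \eqref{eq:step} give
\begin{align*}
g_{n+3k}f_{n+3k}-\nu x_{n+k}\,g_{n+2k}f_{n+2k}&=g_nf_{n+3k}+\kappa x_n\Gamma_n,\\
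g_{n-3k}f_{n-3k}-\nu x_{n-k}\,g_{n-2k}f_{n-2k}&=g_nf_{n-3k}.
\end{align*}
Since $f_{n+3k}=f_{n-3k}$, the difference of these equations is \eqref{eq:R}.

\emph{The operator $Q$.} We claim that
\begin{equation}\label{eq:Q}
\bar\beta(\S)\Gamma+Q(\S)E=0 .
\end{equation}
If $q=0$, then $\Gamma_n=\gamma_n$, and \eqref{eq:Q} holds with $Q=0$ by Lemma \ref{typeI}.

Let $q\neq0$. The vector $\sum\beta_r\gamma_{n-r}$ is orthogonal to $\ft$, so it lies in $\ft$. Its image under $g_n$ is thus a combination of $E_n,\dots,E_{n+d-1}$. By \eqref{eq:step}, $\Gamma_{n-r}-g_n\gamma_{n-r}$ is a combination of $F_{n-d},\dots,F_n$ for $0\leq r\leq d$. All the coefficients are constants independent of $n$. So \eqref{eq:Q} holds for some Laurent polynomial $Q$ with exponents in $[-d,d]$.

To identify $Q$, use \eqref{eq:step} to write
\[
\Gamma_n=g_{n+k}\gamma_n+\tfrac q2F_n,\qquad\Gamma_{n+k}=g_{n+k}\gamma_{n+k}-\tfrac q2F_{n+k},
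\]
and, when $s=2$, $\Gamma_{n+2k}=g_{n+k}\gamma_{n+2k}-\frac q2(F_{n+k}+F_{n+2k})$. Since $\Phi(\tau)\gamma_n=0$, it follows that $\Phi(\S)\Gamma=\frac q2(1-\S^{sk})F$. Together with \eqref{eq:F} and \eqref{eq:Q}, this shows that
\[
\Phi Q+\tfrac q2(1-z^{sk})\beta\bar\beta ,
\]
evaluated at $z=\S$, annihilates $E$. This is a relation among $2d+sk+1\leq2N$ consecutive $E_n$, so the polynomial is zero. As $\Phi$ is coprime to $1-z^{sk}$, it divides $\beta\bar\beta$. As $-q/2=c\nu^s$, the polynomial $Q$ is the one in the statement.

\emph{Normalisation.} By \eqref{eq:F}--\eqref{eq:Q}, the operator \eqref{eq:NF} annihilates $E$. Its $n$-th row is a relation among $E_{n-N},\dots,E_{n+N}$ with last coefficient $\beta_0\beta_d/(\kappa x_nx_{n+M})$. Lemma \ref{roots}(a),(c) gives $(F_n,F_{n+M})=\kappa x_nx_{n+M}$, while \eqref{eq:E} and \eqref{eq:F} give $(F_n,F_{n+M})=\beta_0\beta_d(E_n,E_{n+N})$. The last coefficient is therefore $1/(E_n,E_{n+N})$, and the operator is $K$. The converse is proved in Appendix \ref{app}.
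\end{proof}

\begin{remark}\label{unique}
Every operator \eqref{eq:NF} has the Lie algebra that the proof attaches to its parameters. Indeed, its leading coefficient is a multiple of $\exp(-\frac{1+\S^M}{\bar\beta(\S)}u)$, whose first and last variables are $u_d$ and $u_M$. It does not contain $u_N$, so $\alpha=0$ and $u$ is canonical. It also determines $d$, $M$ and $\beta$. The constant part of $K$ then determines $Q$, and the exponential part determines $R$. So the construction above returns the parameters one started with.
\end{remark}

\section{Applications: the cohomology of scalar operators}\label{sec:applic}

By Theorem \ref{main} it suffices to find the numbers $h_p$. Inner automorphisms act trivially on $H(\fg)$, so for the non-constant types we may replace $\sigma$ with $\tau$.

\subsection{Constant and stretched operators}
If $K$ has constant coefficients, then $\fg\cong\C[z,z^{-1}]/(K(z))$ is abelian and $\sigma$ is multiplication by $z$. So $h_p=\dim(\Lambda^p\fg^*)^\sigma$. When the roots of $K(z)$ are simple, $h_p$ is the number of sets of $p$ roots with product $1$. The next formula completes the computation begun in \cite[Section 5]{CW}.

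\begin{proposition}
For $K=\S^k-\S^{-k}$, with $\varphi$ the Euler function,
\[
h_p=\frac1{2k}\sum_{m\mid\gcd(2k,p)}(-1)^{p+p/m}\,\varphi(m)\binom{2k/m}{p/m}.
\]
\end{proposition}
\begin{proof}
Here $\fg$ is the regular representation of $\Z/2k\Z$. The trace on $\Lambda^p\fg^*$ of an element of order $m$ is the coefficient of $t^p$ in $(1-(-t)^m)^{2k/m}$. Average over the group.
\end{proof}

\subsection{Operators of types (II) and (III)}
\begin{theorem}\label{count}
Let $K$ be of type {\rm(II)} or {\rm(III)}. Consider the set consisting of the pairs
\begin{itemize}
\item $(1,\zeta)$ with $\beta(\zeta)=\beta(\zeta^{-1})=0$,
\item $(3,\zeta)$ with $\zeta^k=1$,
\item $(5,\zeta)$ with $\zeta^k=-1$, in type {\rm(III)} only.
\end{itemize}
Then $h_p$ is the number of its subsets whose first entries have sum $p$ and whose second entries have product $1$.
\end{theorem}
\begin{proof}
By Lemma \ref{reductive} and Remark \ref{unique}, $\fg=\mathfrak z\oplus\fsl_{s+1}^{\oplus k}$, where $\mathfrak z$ is the centre. It is classical \cite{K50} that $H(\fsl_2)$ is an exterior algebra on one generator of degree $3$, and $H(\fsl_3)$ on generators of degrees $3$ and $5$. The generators are the alternated traces of products. By the K\"unneth formula, $H(\fg)$ is the exterior algebra on $\mathfrak z^*$ and $k$ copies of these generators. It remains to find the eigenvalues of $\tau$ on them.

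The eigenvalues on $\fh$ are the roots of $\beta\bar\beta$, and those on the span of the $\gamma_n$ are the roots of $\Phi$. On $\mathfrak z$ they are therefore the roots of $\beta\bar\beta/\Phi$. These are simple, and are the common roots of $\beta$ and $\bar\beta$.

The simple ideals are permuted cyclically by $\tau$, and $\tau^k$ fixes the generators of degree $3$. For $s=2$ a rotation by $\pi/3$ is not in the Weyl group. So on each ideal $\tau^k$ is the composite of an inner automorphism with $a\mapsto-a^T$, and it changes the sign of the generator of degree $5$.
\end{proof}

For $N\leq5$, Theorem \ref{darboux} returns the list in the Introduction of \cite{DSKVW1}. The general type there is the constant one. The complementary type and case (iv) are type (I) with $d=1$. The remaining cases, for generic parameters, are the following.
\[
\begin{array}{c|c|c|c|c|c}
N&\text{case}&\text{type}&(k,d)&\fg&\sum_ph_pt^p\\\hline
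2&\text{(iii)}&\text{II}&(1,1)&\fgl_2&1+t^3\\
3&\text{(iii)}&\text{II}&(2,1)&\fsl_2^{\oplus2}&1+t^3\\
4&\text{(v)}&\text{II}&(2,2)&\fgl_2^{\oplus2}&(1+t^2)(1+t^3)\\
4&\text{(vi)}&\text{III}&(1,1)&\fsl_3&1+t^3\\
5&\text{(vii)}&\text{II}&(3,2)&\C\oplus\fsl_2^{\oplus3}&(1+t^3)(1+t^6)\\
5&\text{(viii)}&\text{III}&(1,2)&\C^2\oplus\fsl_3&(1+t^2)(1+t^3)
\end{array}
\]

\subsection{Operators of type (I)}
Here $\fg=\ft\oplus W\oplus Z$ is the solvable algebra of Lemma \ref{typeI}, a double extension in the sense of \cite{MR}. We work out the case $\beta=z-\varepsilon$, $R=\S^M-\S^{-M}$, where $\varepsilon$ is a primitive $2M$-th root of unity. The order is $N=M+1$.

Only the cochains of $\ft$-weight zero contribute to $H(\fg)$. They form the algebra $\Lambda(t^*,\gamma^*)\otimes(\Lambda W^*)^\ft$, where $t^*$ and $\gamma^*$ are dual to $t_0$ and $\gamma_0$. The differential annihilates $t^*$ and $(\Lambda W^*)^\ft$, and sends $\gamma^*$ to $\omega=\sum_{n=0}^{M-1}\omega_n$. Here $\omega_n$ is a nonzero multiple of $f_n^*f_{n+M}^*$. The form $t^*\omega$ is proportional to $([\cdot,\cdot],\cdot)$, so it is $\tau$-invariant.

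For $M=1$ we have the cubic Volterra operator. Then $H(\fg)$ is the exterior algebra on $t^*$ and $\gamma^*\omega$, on which $\tau$ acts by $-1$ and $1$. Hence
\[
\dim H^0(K)=\dim H^2(K)=\dim H^3(K)=1,
\]
and all the other groups vanish.

Now let $M\geq4$ be prime to $3$. The weights of $W$ are proportional to the $2M$-th roots of unity, and no three of these sum to zero. So $(\Lambda W^*)^\ft$ vanishes in degrees $1$ and $3$, and in degree $2$ it is $Y=\langle\omega_0,\dots,\omega_{M-1}\rangle$. Multiplication by $\omega$ is injective on $Y$. Therefore
\[
H^1(\fg)=\C t^*,\qquad H^2(\fg)=Y/\C\omega,\qquad H^3(\fg)=t^*Y/\C t^*\omega .
\]
The characteristic polynomial of $\tau$ on $Y$ is $z^M+1$. So $Y$ has no invariant line, and the only one in $t^*Y$ is $\C t^*\omega$. Thus $h_1=h_2=h_3=0$, and $H^1(K)=H^2(K)=0$. In particular, there are non-constant operators of arbitrarily high order all of whose infinitesimal deformations are trivial.

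\subsection{The range of the vanishing theorem}
\begin{theorem}
Let $K$ be a nondegenerate scalar Hamiltonian operator of order $(-N,N)$. Then $H^p(K)=0$ for $p\geq2N$. Moreover, $H^p(K)=0$ for all $p>1$ if and only if $N=1$.
\end{theorem}
\begin{proof}
At $u^*$ we have $a^{(-j)}=-a^{(j)}$, and the characteristic polynomial of $\sigma$ is proportional to $\sum_ja^{(j)}z^{N+j}$. So $1$ is an eigenvalue of $\sigma$, and $\det\sigma=-1$. The latter gives $h_{2N}=0$, which proves the first statement and the case $N=1$.

Let $N\geq2$. If $\fg$ is abelian, then $(\xi,(\sigma-\sigma^{-1})\eta)$ is an invariant two-form. It is nonzero, because the minimal polynomial of $\sigma$ has degree $2N>2$. So $h_2\neq0$.

Otherwise $\fg/[\fg,\fg]$ is a quotient of $\fh$, on which the eigenvalues of $\tau$ satisfy $\zeta^M=-1$. Hence $h_1=0$. Consider the subcomplex of $\Lambda\fg^*$ on which $\sigma$ is unipotent. Its dimension in degree $p$ counts the choices of $p$ among the $2N$ eigenvalues with product $1$. Adding or removing one fixed eigenvalue $1$ matches the even choices with the odd ones, so its Euler characteristic is zero. As $h_0=1$, we get $h_p\neq0$ for some odd $p$, and necessarily $p\geq3$.
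\end{proof}

\section{Final remarks}

The Poisson cohomology of a nondegenerate difference operator is determined by its coefficients and their first derivatives at one constant sequence. In the scalar case this covers every nonzero operator, away from the zeros of the leading coefficient. We have not studied the behaviour at those zeros. For a general operator of type (I), Theorem \ref{main} and Lemma \ref{typeI} reduce the cohomology to explicit finite dimensional linear algebra, but we do not have a counting formula like that of Theorem \ref{count}.

For $\ell>1$, Theorem \ref{main} applies to all the nondegenerate brackets of \cite{D89,DGV} with holomorphic coefficients. These include the second Toda structure on any convex domain where its leading coefficient is invertible. It does not apply to the first Toda structure, treated in \cite{CV}, whose leading coefficient is singular.

\appendix
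\section{The Jacobi identity for the normal forms}\label{app}

The functions $u_n=\sum_r\beta_r\log x_{n-r}$ are independent. It therefore suffices to find a Poisson bracket in the variables $x_n$ for which $\{u_n,u_m\}$ is the matrix of \eqref{eq:NF}. For type (I) we take the constant bracket with operator $R$.

For types (II) and (III), put $s=1$ and $s=2$ respectively, and assume $c=1$. Let $\lambda=\sum_j\lambda_jz^j$ be the average of the expansions of $(1-z^{sk})/\Phi$ at $0$ and at $\infty$. Then $\lambda_{-j}=-\lambda_j$, $\Phi\lambda=1-z^{sk}$ and $\nu^s\beta\bar\beta\lambda=Q$. So the skewsymmetric bracket
\[
\{x_n,x_m\}=R_{nm}+\nu^s\lambda_{m-n}x_nx_m
\]
induces \eqref{eq:NF}. The residue classes modulo $k$ do not interact, so in checking the Jacobi identity we may take $k=1$.

Let $\psi_n$ be the odd variable conjugate to $x_n$, and put $\phi_n=x_n\psi_n$. Here $\int$ denotes the formal sum of all shifts; each coefficient of the Schouten brackets below is a finite sum. The bivector $P_0=\frac12\sum\lambda_{m-n}\phi_n\phi_m$ is constant in the variables $\log x_n$, so it is Poisson. Its differential annihilates the $\phi_n$ and sends $\log x$ to $\lambda(\S)\phi$. Hence it sends $w=\exp(-\Phi(\S)\log x)$ to $w(\phi_s-\phi)$.

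In type (II) the bivector is $P_1+\nu P_0$, with $P_1=\int\psi\psi_1=\int w\phi\phi_1$. Then $[P_1,P_1]=0$, and $[P_0,P_1]=\int w(\phi_1-\phi)\phi\phi_1=0$.

In type (III) the bivector is $P=P_2-\nu P_1+\nu^2P_0$, with
\[
P_1=\int x_1\psi\psi_2=\int w\phi\phi_2,\qquad P_2=\int\psi\psi_3=\int ww_1\phi\phi_3 .
\]
As before, $[P_2,P_2]=[P_0,P_1]=0$. The remaining brackets are
\begin{align*}
[P_2,P_1]&=\int(\psi_3-\psi_{-3})\psi_{-1}\psi_1=0,\\
[P_0,P_2]&=\int ww_1(\phi_2-\phi_1)\phi\phi_3=\int(x_1\psi\psi_1\psi_3-x_2\psi\psi_2\psi_3),\\
\tfrac12[P_1,P_1]&=\int(x_1\psi_2-x_{-1}\psi_{-2})\psi_{-1}\psi_1=\int(x_2\psi\psi_2\psi_3-x_1\psi\psi_1\psi_3).
\end{align*}
The last two cancel, so $[P,P]=0$. This completes the proof of Theorem \ref{darboux}.

\end{document}
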